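# Polynomial Sparsity Bounds for $\ell_2$-Restricted Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how sparse a matrix with $n$ columns and a kernel of dimension $\Omega(n)$ can be, if it preserves the Euclidean norm of all $\Omega(n)$-sparse vectors up to a constant factor $D$. Guruswami, Manohar and Mosheiff proved that such a matrix has $n^{1-\eta}$ rows with $\Omega(\eta\log n)$ nonzero entries. We prove that it has $\Omega(n)$ rows with $n^{\Omega(1/D)}$ nonzero entries, and that these rows carry a constant fraction of its squared Frobenius norm.

Polynomial sparsity is the right order. At rate $\Theta(1/D)$, we match the exponent up to a factor $\log D$. At any fixed rate, we construct matrices with row sparsity $n^{O(\log\log D/\log^2 D)}$. We also show that a Euclidean section of $\ell_1^n$ of proportional dimension and constant distortion can be the kernel of a matrix with row sparsity $n^{o(1)}$. So restricted isometry needs strictly denser rows than a well-spread kernel does.

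**Keywords:** Restricted Isometry Property, Sparse Matrices, Euclidean Sections, Tanner Codes, Matrix Rigidity

## 1 Introduction

A Gaussian matrix with $n/2$ rows and $n$ columns annihilates half of $\mathbb R^n$. Yet for a small constant $\delta$, it scales all $\delta n$-sparse vectors by roughly the same factor. The latter property is the Restricted Isometry Property (RIP) of Candès and Tao [CT05].

**Definition 1.1.** A matrix $A\in\mathbb R^{m\times n}$ is *$(k,D)$-RIP* if for some $K>0$, every vector $x$ with at most $k$ nonzero entries satisfies
$$K\|x\|_2\le\|Ax\|_2\le DK\|x\|_2 .$$

We study the regime in which $k=\Omega(n)$, $D=O(1)$, and the *rate* $\dim\ker(A)/n$ is $\Omega(1)$. Here $\ker(A)$ is a Euclidean section of $\ell_1^n$, meaning that its *distortion*
$$\Delta(\ker A)=\sup_{0\ne x\in\ker A}\frac{\sqrt n\,\|x\|_2}{\|x\|_1}$$
is bounded. One can view $\ker(A)$ as a good error-correcting code over the reals, with the rows of $A$ as its local tests. Sparse rows then correspond to tests with few queries.

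Chandar [Cha10] proved that the columns of an RIP matrix must have $\Omega(\min\{k,n/m\})$ nonzero entries. Nelson and Nguyen [NN13] proved a stronger bound for $k\le n/\mathrm{polylog}(n)$. Neither result says anything when $k,m=\Theta(n)$. The first general bound in this regime, and to our knowledge still the best, is due to Guruswami, Manohar and Mosheiff [GMM22b]. For constant $\eta>0$, they showed that rows with $\Omega(\eta\log n)$ nonzero entries number at least $\Omega(n^{1-\eta})$, and carry at least an $n^{-\eta}$ fraction of $\|A\|_F^2$.

The known constructions are much denser. Guruswami, Lee and Wigderson [GLW08], and Indyk and Szarek [IS10], obtained kernels of distortion $2^{O(1/\gamma)}$ from rows with $n^\gamma$ nonzero entries. For random sparse sign matrices the distortion is $2^{\Omega(1/\gamma)}$, and this was offered in [GMM22a] as evidence that the exponential trade-off is inherent.

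Two questions arise. Is the sparsity needed for the RIP logarithmic or polynomial? And is the exponential trade-off the best possible?

### 1.1 Our results

Our main theorem shows that the answer to the first question is polynomial.

**Theorem 1** (Simplified Theorem 4). *Let $A\in\mathbb R^{m\times n}$ have rate at least a constant $\rho>0$, and suppose that $A$ is $(k,D)$-RIP with $k=\Omega(n)$ and $D=O(1)$. Then $A$ has $\Omega(n)$ rows with $n^{\Omega(1/D)}$ nonzero entries each. These rows carry an $\Omega(\rho/D^2)$ fraction of $\|A\|_F^2$.*

This strengthens all three conclusions of the $\ell_2$ theorem of [GMM22b]: the density of the rows, their number, and their mass. As in that theorem, $m$ is unrestricted, and the rows are dense in the stronger sense of having a large ratio of $\ell_1$-norm to $\ell_2$-norm. It also follows that $A$ has $n^{1+\Omega(1/D)}$ nonzero entries, whereas the earlier theorem did not give a superlinear bound.

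The full statement holds for every $k$ and $D$, and gives row density
$$\tfrac{\rho}{2}\,k^{\Omega(1/(D\log(2/\rho)))}.$$
The theorem of [GMM22b] needs $k>n^{2/3}$. For constant rate and constant row sparsity, our bound yields $D=\Omega(\log k)$.

We next show that a polynomial bound is the most one can prove.

**Theorem 2** (Simplified Theorem 5). *For every sufficiently large constant $D$ and infinitely many $n$, there are $(\Omega(n),D)$-RIP matrices of each of the following kinds.*

1. *Rate $\Omega(1/D)$ and row sparsity $n^{O(1/D)}$.*
2. *Any prescribed rate $\rho<1$ and row sparsity $n^{O(\log\log D/\log^2D)}$. Here the implied constants, and the threshold on $D$, depend on $\rho$.*

For the parameters of item 1, Theorem 4 gives the lower bound $n^{\Omega(1/(D\log D))}$. So its exponent is optimal there up to a factor $\log D$. Item 2 answers the second question: row sparsity $n^\gamma$ allows $D=2^{O(\sqrt{(1/\gamma)\log(1/\gamma)})}$, which is subexponential in $1/\gamma$.

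One might expect Theorem 1 to hold whenever the kernel has constant distortion. It does not.

**Theorem 3.** *Fix $\alpha\in(0,1)$. For all large $n$ there is a matrix $A$ with $n$ columns and at most $\alpha n$ rows such that $\Delta(\ker A)=O_\alpha(1)$ and each row has at most*
$$2^{O_\alpha(\sqrt{\log n\,\log\log n})}$$
*nonzero entries.*

To our knowledge, all earlier constructions with proportional dimension and constant distortion had row sparsity $n^{\Omega(1)}$.

Two problems remain open. At fixed rate, we place the optimal exponent between $\Omega(1/D)$ and $O(\log\log D/\log^2D)$, but do not determine it. We also do not settle the question of [GLW08] of whether Theorem 3 holds with polylogarithmic row sparsity. Our constructions are existential rather than explicit.

### 1.2 Proof overview

For Theorem 1 we follow the plan of [GMM22b]: apply a function of the Gram matrix $B$ to a standard basis vector, and obtain a nearly sparse vector that $A$ nearly annihilates. They use $e^{-tB}$, whose $\ell_1\to\ell_1$ norm they bound by $e^{t\|B\|_{1\to1}}$. We use a Chebyshev-type polynomial $p$ of degree $d=O(D)$, a standard substitute for the exponential (see [SV14]). This costs only $\|B\|_{1\to1}^{O(d)}$, which turns the logarithmic bound into a polynomial one.

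Two further ideas give the full statement. First, $p$ is huge on large eigenvalues of $B$, and these can be of order $n/k$. We control their contribution by applying the RIP to the columns of powers of $B$. Second, we build $B$ from the sparse rows only, and test the RIP on all columns of $p(B)$ at once. The sparse rows nearly annihilate these columns, so the dense rows must supply a constant fraction of the Frobenius mass.

The constructions start from a subsampled Walsh–Hadamard matrix $H$, which is a product of $L$ commuting sparse involutions. Recording the partial products in new variables, as in the Feynman–Kitaev history construction [KSV02], gives item 1 of Theorem 2.

To avoid new variables, we write $H=(-1)^W$ for a sparse matrix $W$ with a binomial spectrum. Most eigenvalues of $W$ take one of $O(\sqrt L)$ values. So $H$ agrees with a polynomial in $W$ of degree $O(\sqrt L)$ on the kernel of another such polynomial. This adapts the interpolation idea behind Alman and Williams's proof that $H$ is not rigid [AW17]; we interpolate on the spectrum rather than on the entries. The resulting matrix is sparse and has a well-spread kernel, which gives Theorem 3.

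That matrix is badly conditioned. However, when it is the inner matrix of a Tanner construction, we pay for its conditioning only once, and not in each round of the analysis. Balancing the two losses gives item 2 of Theorem 2.

## 2 Preliminaries

### 2.1 Notation and conventions

Logarithms are base $2$. For a matrix $A$, we write $\|A\|$ for the spectral norm, $\|A\|_F$ for the Frobenius norm, and $\|A\|_{1\to1}$ for the largest $\ell_1$-norm of a column. The last norm is submultiplicative. We write $A_\Omega$ for the submatrix of rows indexed by $\Omega$, and $[A;A']$ for $A$ stacked on top of $A'$. A matrix is *$s$-row-sparse* if each row has at most $s$ nonzero entries.

### 2.2 Sparse and dense vectors

A vector $a$ is *$s$-dense* if $\|a\|_1^2>s\|a\|_2^2$. By Cauchy–Schwarz, such a vector has more than $s$ nonzero entries. In the notation of [GMM22b], the condition is $\Delta_{1,2}(a)<\sqrt{n/s}$.

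The following standard lemma extends the RIP to vectors of small $\ell_1$-norm.

**Lemma 2.1.** *Let $k\le n$ be a positive integer and let $0\le K\le K'$. Suppose that $K\|x\|_2\le\|Ax\|_2\le K'\|x\|_2$ for all $k$-sparse $x\in\mathbb R^n$. Then for every $x\in\mathbb R^n$,*
$$K\|x\|_2-\frac{2K'\|x\|_1}{\sqrt k}\ \le\ \|Ax\|_2\ \le\ K'\Big(\|x\|_2+\frac{\|x\|_1}{\sqrt k}\Big).$$
*Moreover, every row of $A$ has squared $\ell_2$-norm at most $K'^2n/k$.*

*Proof.* Sort the entries of $x$ by decreasing magnitude and cut them into blocks $x^1,x^2,\dots$ of size $k$. Then $\|x^{j+1}\|_2\le\|x^j\|_1/\sqrt k$, so $\sum_{j\ge2}\|x^j\|_2\le\|x\|_1/\sqrt k$. Apply the hypothesis to each block and use the triangle inequality.

Let $a$ be a row, and let $a'$ keep its $k$ largest entries. Then $\|a'\|_2^2=\langle a,a'\rangle\le\|Aa'\|_2\le K'\|a'\|_2$. Hence $\|a\|_2^2\le(n/k)\|a'\|_2^2\le K'^2n/k$. ∎

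### 2.3 Tools for the constructions

Call a matrix $M$ with $b$ columns *$(\beta,\Lambda)$-good* if $\|M\|\le\Lambda$ and $\|Mx\|_2\ge\|x\|_2$ for all $\beta b$-sparse $x$. Section 4 uses four known results.

**Fact 2.2** (random matrices [BDDW08]). For every $\alpha\in(0,1)$ there are $\beta,\Lambda>0$ such that, for all large $b$, some matrix with $b$ columns and at most $\alpha b$ rows is $(\beta,\Lambda)$-good.

The bound on the norm follows from the upper RIP inequality, by cutting a vector into $O(1/\beta)$ sparse pieces.

**Fact 2.3** (Rudelson and Vershynin [RV08]). There is an absolute constant $C$ with the following property. Let $U$ be an $n\times n$ orthogonal matrix with entries $\pm n^{-1/2}$, and let $Ck\log^4n\le m\le n$. Then some set $\Omega$ of $m$ rows satisfies $\|U_\Omega x\|_2^2\ge\frac m{2n}\|x\|_2^2$ for all $k$-sparse $x$.

**Fact 2.4** (Marcus, Spielman and Srivastava [MSS18]). If $b\ge3$ divides $n$, there is a $b$-regular bipartite multigraph with $n$ edges whose nontrivial eigenvalues are at most $2\sqrt{b-1}$ in absolute value. By the expander mixing lemma, vertex sets $V,V'$ on opposite sides satisfy
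$$e(V,V')\le\frac{b^2}{n}|V||V'|+2\sqrt{b|V||V'|}.$$

**Fact 2.5** (Batson, Spielman and Srivastava [BSS12]). For every matrix $A$ there is a matrix $A'$ with at most $4\operatorname{rank}(A)$ rows, each a multiple of a row of $A$, such that $\|Ax\|_2\le\|A'x\|_2\le3\|Ax\|_2$ for all $x$.

## 3 $\ell_2$-RIP Matrices Have Polynomially Dense Rows

This section proves the following full form of Theorem 1.

**Theorem 4.** *Let $0<\rho<1$, let $D\ge1$, and let $k\le n$ be a positive integer. Suppose that $A\in\mathbb R^{m\times n}$ is $(k,D)$-RIP and has rank at most $(1-\rho)n$. Set*
$$s=\frac\rho2\cdot k^{1/(144D\log(2/\rho))},$$
*and let $T$ be the submatrix of $s$-dense rows of $A$. Then:*

1. $\|T\|_F^2\ge\dfrac{\rho}{32D^2}\|A\|_F^2$.
2. *$T$ has at least $\dfrac{\rho k}{32D^2}$ rows.*

### 3.1 A polynomial filter

**Lemma 3.1.** *Let $h,\ell$ be positive integers and let $d=h\ell$. There is a polynomial $p$ with $p(0)=1$ such that:*

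1. *For $\lambda\in[0,4]$, we have $|p(\lambda)|\le1$ and $\lambda p(\lambda)^2\le\frac4{h^2}\big(p(\lambda)^2+4^{-\ell}\big)$.*
2. *For $\lambda\ge4$, we have $|p(\lambda)|\le\lambda^d$.*
3. *For every square matrix $B$, we have $\|p(B)\|_{1\to1}\le(4+\|B\|_{1\to1})^d$.*

*Proof.* Put $\mu_j=4\sin^2\frac{\pi j}{2h+1}\in(0,4)$, and define
$$p_1(\lambda)=\frac1{2h+1}\prod_{j=1}^h(\mu_j-\lambda),\qquad p=p_1^\ell .$$
Items 2 and 3 are immediate from the product form.

The classical factorization of $\sin((2h+1)\phi)$ reads
$$p_1(4\sin^2\phi)=\frac{\sin((2h+1)\phi)}{(2h+1)\sin\phi}.$$
Thus $p_1(0)=1$, and on $[0,4]$ we have $|p_1(\lambda)|\le1$ and $\lambda p_1(\lambda)^2\le4/(2h+1)^2\le h^{-2}$.

If $\lambda\le4/h^2$, then $\lambda p(\lambda)^2\le\frac4{h^2}p(\lambda)^2$. If $4/h^2<\lambda\le4$, then $p_1(\lambda)^2\le1/4$, so
$$\lambda p(\lambda)^2=\lambda p_1(\lambda)^2\cdot p_1(\lambda)^{2(\ell-1)}\le h^{-2}4^{1-\ell}.$$
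This proves item 1. ∎

### 3.2 Powers of the Gram matrix

The RIP does not bound the spectral norm of the Gram matrix by a constant. The next lemma provides a substitute.

**Lemma 3.2.** *Suppose that $\|Ax\|_2\le\|x\|_2$ for all $k$-sparse $x$. Let $R$ consist of some rows of $A$, and let $B=R^\top R$. Suppose that $\|B\|_{1\to1}\le\Gamma$, where $\Gamma\ge1$, and that $\Gamma^j\le\theta\sqrt k$. Then every column of $AB^j$ has $\ell_2$-norm at most $1+(2j+1)\theta$.*

*Proof.* Fix a standard basis vector $e$. For $0\le i\le j$, put $y_i=B^ie$ and $a_i=\|y_i\|_2$. Since $\|y_i\|_1\le\Gamma^j$, Lemma 2.1 gives
$$\|Ry_i\|_2\le\|Ay_i\|_2\le a_i+\theta .$$
Hence, for $i<j$,
$$a_{i+1}^2-\theta^2\le a_{i+1}^2=\langle Ry_{i+1},Ry_i\rangle\le(a_{i+1}+\theta)(a_i+\theta).$$
Dividing by $a_{i+1}+\theta$ yields $a_{i+1}\le a_i+2\theta$. So $a_j\le1+2j\theta$, and $\|Ay_j\|_2\le1+(2j+1)\theta$. ∎

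### 3.3 Proof of Theorem 4

Scale $A$ so that $\|x\|_2/D\le\|Ax\|_2\le\|x\|_2$ for $k$-sparse $x$. Then $n/D^2\le\|A\|_F^2\le n$, and by Lemma 2.1 every row has squared norm at most $n/k$. Both conclusions therefore follow from
$$\|T\|_F^2\ge\frac{\rho n}{32D^2}.\tag{1}$$
If $s<1$, every nonzero row is $s$-dense and (1) holds. Assume from now on that $s\ge1$.

**Parameters.** Set
$$\Gamma=\frac{2s}\rho,\qquad h=\lceil8D\rceil,\qquad \ell=\lceil\log(2/\rho)\rceil,\qquad d=h\ell,\qquad\theta=\Gamma^{-d}.$$
Since $d\le18D\log(2/\rho)$, the definition of $s$ gives $\Gamma^{8d}\le k$. Also $\Gamma\ge2/\rho>2$ and $d\ge8D$, so $\theta\le\rho2^{-d}$. Consequently,
$$\Gamma^{3d}\le\theta\sqrt k,\qquad(4d+1)\theta\le1,\qquad\theta\le\frac\rho{8D}.\tag{2}$$

**Removing heavy columns.** Let $R$ consist of the rows of $A$ outside $T$. The absolute values of the entries of $R^\top R$ sum to at most
$$\sum_{a\text{ a row of }R}\|a\|_1^2\le s\|R\|_F^2\le sn .$$
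So at most $sn/\Gamma=\rho n/2$ columns of $R^\top R$ have $\ell_1$-norm above $\Gamma$. Delete the corresponding columns from $A$, $R$ and $T$, and keep the same names for the resulting matrices. The RIP inequalities persist and $\|T\|_F$ can only decrease, so it suffices to prove (1) after the deletion. The number $n$ keeps its original value.

The new Gram matrix $B=R^\top R$ is a principal submatrix of the old one. It satisfies
$$\|B\|_{1\to1}\le\Gamma,\qquad\dim\ker B\ge\Big(n-\frac{\rho n}2\Big)-(1-\rho)n=\frac{\rho n}2 .$$
Let $p$ be the polynomial of Lemma 3.1, and put $X=p(B)$. Since $p(0)=1$,
$$\|X\|_F^2\ge\rho n/2.\tag{3}$$
We now estimate $\|AX\|_F$ in two ways.

**A lower bound.** Each column $x$ of $X$ has $\|x\|_1\le(4+\Gamma)^d\le\Gamma^{3d}$. By (2) and Lemma 2.1, $\|x\|_2/D\le\|Ax\|_2+2\theta$. Combining the columns by Minkowski's inequality, and using (2) and (3), we get
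$$\frac{\|X\|_F}D\le\|AX\|_F+2\theta\sqrt n\le\|AX\|_F+\frac{\|X\|_F}{2D}.$$
Thus
$$\|AX\|_F^2\ge\frac{\|X\|_F^2}{4D^2}.\tag{4}$$

**An upper bound.** Let $(v_i)$ be an orthonormal eigenbasis of $B$, with eigenvalues $\lambda_i\ge0$. Then
$$\|AX\|_F^2=\sum_ip(\lambda_i)^2\|Av_i\|_2^2,\qquad\|Av_i\|_2^2=\lambda_i+\|Tv_i\|_2^2 .$$
By item 1 of Lemma 3.1, the terms with $\lambda_i\le4$ contribute at most
$$\|T\|_F^2+\frac4{h^2}\big(\|X\|_F^2+4^{-\ell}n\big)\le\|T\|_F^2+\frac{2\|X\|_F^2}{16D^2}.$$
Here we used $h\ge8D$, $4^{-\ell}\le\rho/2$, and (3).

For $\lambda_i>4$, item 2 of Lemma 3.1 gives $p(\lambda_i)^2\le\lambda_i^{2d}\le16^{-d}\lambda_i^{4d}$. These terms therefore contribute at most
$$16^{-d}\sum_i\lambda_i^{4d}\|Av_i\|_2^2=16^{-d}\|AB^{2d}\|_F^2\le4\cdot16^{-d}n,$$
where the last step is Lemma 3.2 with $j=2d$, together with (2). Since $d\ge h+\ell-1$ and $16^h\ge2^{10}D^2$,
$$4\cdot16^{-d}n\le64\cdot16^{-h}\cdot\frac{\rho n}2\le\frac{\|X\|_F^2}{16D^2}.$$
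Altogether,
$$\|AX\|_F^2\le\|T\|_F^2+\frac{3\|X\|_F^2}{16D^2}.\tag{5}$$

Comparing (4) with (5) gives $\|T\|_F^2\ge\|X\|_F^2/(16D^2)$. By (3), this proves (1). ∎

**Remark 3.3.** The fraction $\rho/D^2$ is optimal up to a constant, for $\rho\le1/4$ and large $D$. Take the direct sum of $D$ times the identity on $(1-2\rho)n$ coordinates and a matrix from Fact 2.2, with $\alpha=1/2$, on the other $2\rho n$ coordinates. The result is $(\Omega(\rho n),D)$-RIP and has rate at least $\rho$. Its second block carries an $O(\rho/D^2)$ fraction of the mass.

## 4 Polynomially Dense Rows Suffice

This section proves Theorem 3 and the following full form of Theorem 2.

**Theorem 5.**

1. *There are absolute constants $\delta,C>0$ such that for every integer $L\ge1$ and infinitely many $n$, some $3n^{1/L}$-row-sparse matrix with $n$ columns and at most $(1-\frac1{4L})n$ rows is $(\delta n/L,\,CL)$-RIP.*
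2. *For every $\alpha\in(0,1)$ there are $\delta,C,D_0>0$ such that for every $D\ge D_0$ and all sufficiently large $n$, some $n^{C\log\log D/\log^2D}$-row-sparse matrix with $n$ columns and at most $\alpha n$ rows is $(\delta n,D)$-RIP.*

### 4.1 Tanner matrices

Let $b\ge3$ divide $n$, and identify $[n]$ with the edges of a graph from Fact 2.4. For $x\in\mathbb R^n$ and a vertex $v$, let $x_v\in\mathbb R^b$ list the entries of $x$ on the edges at $v$, in a fixed order. For a matrix $G$ with $b$ columns, define
$$\mathrm{Tan}(G)\,x=(Gx_v)_v ,$$
where $v$ ranges over all $2n/b$ vertices. This construction has the following immediate properties.

- It preserves row sparsity.
- It multiplies the number of rows by $2n/b$, and the rank by at most $2n/b$.
- It satisfies $\|\mathrm{Tan}(G)\|\le\sqrt2\|G\|$.
- If $\|Gz\|_2\le\|Fz\|_2$ for all $z$, then $\|\mathrm{Tan}(G)x\|_2\le\|\mathrm{Tan}(F)x\|_2$ for all $x$.

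The next lemma is an $\ell_2$ version of Zémor's analysis of expander codes [Zém01]. Real Tanner codes were analyzed in similar ways in [GLR10, GLW08, BN14].

**Lemma 4.1.** *Let $G$ be $(\beta,\Lambda)$-good, let $x\in\mathbb R^n$ be $(\beta^2n/2)$-sparse, and let $j\ge0$. There is a set $E\subseteq[n]$ such that*
$$|E|\le n\Big(\frac{16}{\beta^2b}\Big)^j\qquad\text{and}\qquad\|x_{[n]\setminus E}\|_2\le(\Lambda+2)^j\,\|\mathrm{Tan}(G)x\|_2 .$$

*Proof.* We may assume that $16/(\beta^2b)<1$, since otherwise $E=[n]$ works. Let $V_0$ be the set of left vertices with more than $\beta b$ edges in the support of $x$. Then $|V_0|\le\beta n/(2b)$. Let $V_{i+1}$ be the set of vertices, on the side opposite to $V_i$, with more than $\beta b$ edges to $V_i$.

If $|V_i|\le\beta n/(2b)$, then Fact 2.4 gives
$$\beta b|V_{i+1}|\le\frac{\beta b}2|V_{i+1}|+2\sqrt{b|V_i||V_{i+1}|},$$
so $|V_{i+1}|\le\frac{16}{\beta^2b}|V_i|$. By induction this holds for all $i$. Thus the set $E_i$ of edges meeting $V_i$ has size at most $n(16/(\beta^2b))^i$.

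Put $u_i=\|x_{[n]\setminus E_i}\|_2$ and $\eta=\|\mathrm{Tan}(G)x\|_2$. For a left vertex $v\notin V_0$, the vector $x_v$ is $\beta b$-sparse, so $\|x_v\|_2\le\|Gx_v\|_2$. Hence $u_0\le\eta$.

Now let $v\notin V_{i+1}$ lie on the side opposite to $V_i$. Write $x_v=y_v+z_v$, where $y_v$ is the part on $E_i$. Since $y_v$ is $\beta b$-sparse,
$$\|x_v\|_2\le\|Gy_v\|_2+\|z_v\|_2\le\|Gx_v\|_2+(\Lambda+1)\|z_v\|_2 .$$
The edge sets of these vertices partition $[n]\setminus E_{i+1}$, and $\sum_v\|z_v\|_2^2\le u_i^2$. Minkowski's inequality gives $u_{i+1}\le\eta+(\Lambda+1)u_i$. Therefore $u_j\le(\Lambda+2)^j\eta$, and we take $E=E_j$. ∎

### 4.2 The Walsh–Hadamard matrix

For $n=2^r$, let $H=H_2^{\otimes r}$, where $H_2=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. Fact 2.3 handles vectors of sparsity up to $n/\log^4n$. One round of Lemma 4.1 extends this to linear sparsity.

**Lemma 4.2.** *For every $\alpha\in(0,1)$ there are $\beta,\Lambda,c>0$ such that for all large $n=2^r$, some matrix*
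$$M=[\,cH_\Omega\,;\,Q\,]$$
*is $(\beta,\Lambda)$-good. Here $|\Omega|\le\alpha n$, and $Q$ is $O_\alpha(\log^4n)$-row-sparse with at most $\alpha n$ rows.*

*Proof.* Fact 2.3 provides $\Omega$ of size $\lfloor\alpha n\rfloor$ and an integer $k_0=\Theta_\alpha(n/\log^4n)$ such that $\|H_\Omega y\|_2\ge c_0\|y\|_2$ for all $k_0$-sparse $y$, where $c_0=\sqrt\alpha/2$.

Let $\beta_0,\Lambda_0$ be the constants of Fact 2.2 for $\alpha/2$. Choose a power of two $b=\Theta_\alpha(\log^4n)$ with $16n/(\beta_0^2b)\le k_0$. Let $G$ be a $(\beta_0,\Lambda_0)$-good matrix with $b$ columns and at most $\alpha b/2$ rows.

Let $x$ be $(\beta_0^2n/2)$-sparse. By Lemma 4.1 with $j=1$, we can write $x=y+z$, where $y$ is $k_0$-sparse and $\|z\|_2\le(\Lambda_0+2)\|\mathrm{Tan}(G)x\|_2$. As $\|H_\Omega\|\le1$, we have $c_0\|y\|_2\le\|H_\Omega x\|_2+\|z\|_2$. Hence
$$\|x\|_2\le\frac1{c_0}\|H_\Omega x\|_2+\Big(1+\frac1{c_0}\Big)(\Lambda_0+2)\|\mathrm{Tan}(G)x\|_2 .$$
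Take $c=2(1+1/c_0)(\Lambda_0+2)$ and $Q=c\,\mathrm{Tan}(G)$. The lemma follows with $\beta=\beta_0^2/2$ and $\Lambda=c(1+\sqrt2\Lambda_0)$. ∎

We next factor $H$. Given $1\le L\le r$, split the $r$ tensor factors into $L$ nonempty groups of size at most $\lceil r/L\rceil$. Let $Z_j$ act as $H_2$ on each factor in group $j$, and as the identity on the others. Then
$$H=Z_L\cdots Z_1 .\tag{6}$$
The $Z_j$ are commuting symmetric orthogonal matrices. Each is $2n^{1/L}$-row-sparse and has a nonzero diagonal.

Since $H_2$ has eigenvalues $1$ and $-1$, each sign pattern in $\{\pm1\}^L$ occurs as the joint eigenvalue of $(Z_1,\dots,Z_L)$ with multiplicity $n2^{-L}$. Consider
$$W=\sum_{j=1}^L\frac{I-Z_j}2 .$$
It has eigenvalue $w\in\{0,\dots,L\}$ with multiplicity $n2^{-L}\binom Lw$, and $H$ acts on this eigenspace as $(-1)^w$. Any polynomial of degree at most $q$ in $W$ is $(2Ln^{1/L})^q$-row-sparse.

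The following key lemma replaces the dense matrix $M$ by a sparse matrix that dominates it on *all* vectors.

**Lemma 4.3.** *For every $\alpha\in(0,1)$ there are $\beta,\Lambda,C>0$ such that the following holds for all large $n=2^r$ and all integers $2\le L\le r$. There are matrices $M$ and $F$, with $n$ columns each, such that $M$ is $(\beta,\Lambda)$-good and:*

1. $\operatorname{rank}(F)\le\alpha n$.
2. *$\|Mx\|_2\le\|Fx\|_2\le L^{C\sqrt L}\|x\|_2$ for all $x\in\mathbb R^n$.*
3. *$F$ is $(2Ln^{1/L})^{C\sqrt L}$-row-sparse.*

*Proof.* Take $M=[cH_\Omega;Q]$ from Lemma 4.2, applied with $\alpha/3$. Let
$$Y=\big\{w\in\{0,\dots,L\}:\ |w-L/2|\le\sqrt{L\ln(6/\alpha)}\big\},\qquad q=|Y| .$$
Then $1\le q\le L+1$ and $q=O_\alpha(\sqrt L)$.

Let $f(w)=\prod_{a\in Y}(w-a)$. The rank of $f(W)$ is the number of eigenvalues of $W$ outside $Y$. By Hoeffding's inequality, this is at most $\alpha n/3$.

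Let $g$ be the polynomial of degree less than $q$ that equals $(-1)^w$ on $Y$. The denominators in Lagrange's formula are nonzero integers. So for $w\in\{0,\dots,L\}$,
$$|f(w)|\le L^q,\qquad|g(w)|\le qL^{q-1}\le2L^q .$$
For the same values of $w$, we claim that
$$|(-1)^w-g(w)|\le3L^q|f(w)| .$$
Indeed, both sides vanish on $Y$, and $|f(w)|\ge1$ off $Y$. Applying this on each eigenspace of $W$ gives $\|(H-g(W))x\|_2\le3L^q\|f(W)x\|_2$. Therefore
$$\|H_\Omega x\|_2^2\le2\|g(W)_\Omega\,x\|_2^2+18L^{2q}\|f(W)x\|_2^2 .\tag{7}$$

Define
$$F=\big[\ \sqrt2\,c\,g(W)_\Omega\ ;\ \ 3\sqrt2\,c\,L^qf(W)\ ;\ \ Q\ \big].$$
Each of the three blocks has rank at most $\alpha n/3$, which gives item 1. Inequality (7) gives $\|Mx\|_2\le\|Fx\|_2$, and our bounds on $f$ and $g$ give $\|F\|=O_\alpha(L^{2q})$. This proves item 2.

The first two blocks are $(2Ln^{1/L})^q$-row-sparse. The third is $O_\alpha(r^4)$-row-sparse, while $(2Ln^{1/L})^{\sqrt L}\ge2^{\sqrt r}$ because $L\le r$. This proves item 3 for large $r$. ∎

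### 4.3 Proofs of Theorems 3 and 5

In Theorem 3 and in item 2 of Theorem 5, we may assume that $n$ is a power of two. For other $n$, apply the result with $\alpha/2$ to the next power of two, and delete the surplus columns. This changes only the constants.

*Proof of Theorem 3.* Let $n=2^r$ and apply Lemma 4.3 with $L=\lceil r/\log r\rceil$. The logarithm of the row sparsity of $F$ is at most
$$C\sqrt L\,\big(1+\log L+r/L\big)=O_\alpha(\sqrt{r\log r}).$$
If $Fx=0$, then $Mx=0$. Lemma 2.1, applied to $M$, then gives
$$\|x\|_2\le\frac{2\Lambda\|x\|_1}{\sqrt{\lfloor\beta n\rfloor}} .$$
So $\Delta(\ker F)=O_\alpha(1)$. Let $A$ consist of a maximal linearly independent set of rows of $F$. It has the same kernel and at most $\alpha n$ rows. ∎

*Proof of Theorem 5, item 1.* Let $n_0$ be a large power of two. Take $M=[cH_\Omega;Q]$ from Lemma 4.2, with $n_0$ columns and $\alpha=1/4$, so that $\beta,\Lambda,c$ are absolute constants. Factor $H$ as in (6), and put $n=(L+1)n_0$. For $y=(x_0,\dots,x_L)$ with $x_j\in\mathbb R^{n_0}$, define
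$$Ay=\big(\,x_1-Z_1x_0,\ \dots,\ x_L-Z_Lx_{L-1},\ \ c\,(x_L)_\Omega,\ \ Qx_0\,\big).$$
The number of rows is at most $n-n_0/2\le(1-\frac1{4L})n$. For large $n_0$, the matrix is $3n^{1/L}$-row-sparse. Also $\|A\|\le2+c+\Lambda$.

Let $y$ be $\beta n_0$-sparse and put $\eta=\|Ay\|_2$. Since the $Z_j$ are orthogonal, telescoping and Cauchy–Schwarz give
$$\|x_j-Z_j\cdots Z_1x_0\|_2\le\sqrt L\,\eta\qquad(1\le j\le L).\tag{8}$$
The case $j=L$ shows that $\|Mx_0\|_2\le(1+c\sqrt L)\eta$. As $x_0$ is $\beta n_0$-sparse, we get $\|x_0\|_2\le(1+c\sqrt L)\eta$. By (8), every $x_j$ then has norm $O(\sqrt L)\,\eta$, so $\|y\|_2=O(L)\,\eta$. Finally, $\beta n_0\ge\beta n/(2L)$. ∎

*Proof of Theorem 5, item 2.* Fix integers $J\ge1$ and $L\ge2$, and let $n=2^r$ be large in terms of $\alpha$, $J$ and $L$. Put $b=2^{\lceil r/J\rceil}$, so that $b$ divides $n$ and $n^{1/J}\le b\le2n^{1/J}$. Apply Lemma 4.3, with $\alpha/8$, to obtain $M$ and $F$ with $b$ columns. The constants $\beta,\Lambda,C$ depend only on $\alpha$.

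For large $n$ we have $16/(\beta^2b)\le b^{-1/2}$. Apply Lemma 4.1 to $M$ with $j=2J+1$. The set $E$ then has size at most $nb^{-J-1/2}<1$, so it is empty. Thus every $(\beta^2n/2)$-sparse $x$ satisfies
$$(\Lambda+2)^{-2J-1}\|x\|_2\ \le\ \|\mathrm{Tan}(M)x\|_2\ \le\ \|\mathrm{Tan}(F)x\|_2\ \le\ \sqrt2\,L^{C\sqrt L}\|x\|_2 .$$

The matrix $\mathrm{Tan}(F)$ has rank at most $\alpha n/4$. Fact 2.5 turns it into a matrix $A$ with at most $\alpha n$ rows that is $(\beta^2n/2,\,D')$-RIP, where
$$D'=3\sqrt2\,(\Lambda+2)^{2J+1}L^{C\sqrt L}=2^{O_\alpha(J+\sqrt L\log L)} .$$
For large $n$, the row sparsity of $A$ is at most
$$(2Lb^{1/L})^{C\sqrt L}\le n^{2C/(J\sqrt L)} .$$

Given a large $D$, choose
$$J=\lfloor\varepsilon\log D\rfloor,\qquad L=\Big\lfloor\frac{\varepsilon\log D}{\log\log D}\Big\rfloor^2 .$$
Then $J+\sqrt L\log L\le3\varepsilon\log D$, so $D'\le D$ for a small enough $\varepsilon=\varepsilon(\alpha)>0$. The exponent of the row sparsity is $O_\alpha(\log\log D/\log^2D)$. ∎
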